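\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\D}{{\rm d}}
\renewcommand{\div}{\mathop{\mathrm{div}}\nolimits}
\newcommand{\om}{\omega}

\begin{document}

\title{A short proof of the stability of Oseen's vortex\\ by Arnold's method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gallay and \v{S}ver\'ak proved that Oseen's vortex is stable, uniformly in its
circulation, in the weighted space attached to Arnold's variational principle.
Their argument rests on the coercivity of two quadratic forms, an energy and its
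rate of viscous dissipation, each of which requires a separate spectral study.
We observe that the dissipation is an average of deficits in the Gaussian
Poincar\'e inequality. Its coercivity follows from Bessel's inequality, and that
of the energy follows by integration along the heat flow. This gives the
stability theorem with explicit constants, without Sturm--Liouville theory,
compactness arguments, or numerical estimates of eigenvalues.
\end{abstract}

\section{Introduction}\label{sec1}

The purpose of this note is to simplify the proof of a theorem of Gallay and
\v{S}ver\'ak \cite{GS}, who showed that Arnold's approach \cite{Arn} to the
stability of ideal flows can be applied to a viscous vortex. The difficulty is
that viscosity does not respect the conservation laws on which the method is
built, so there is no evident reason why it should decrease Arnold's functional.
For the Gaussian vortex we give a formula that makes this sign visible, and we
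derive the stability theorem from it. No result of \cite{GS} is assumed.

\subsection{Oseen's vortex and Arnold's functional}\label{ssec11}

In self-similar variables, the vorticity $w$ of a planar viscous flow satisfies
\[
  \partial_t w + \{\Delta^{-1}w,w\} \,=\, \cL w\,, \qquad
  \cL \,=\, \Delta + \tfrac12\,x\cdot\nabla + 1\,,
\]
where $\{a,b\} = \nabla^\perp a\cdot\nabla b$ and $\Delta^{-1}$ is the
convolution with $\frac{1}{2\pi}\log|x|$. Throughout the paper we write
\[
  s \,=\, |x|^2/4\,, \qquad g \,=\, e^{-s}\,, \qquad G \,=\, g/(4\pi)\,,
  \qquad \bar\psi \,=\, \Delta^{-1}G\,.
\]
The Oseen vortex with circulation $\alpha\in\R$ is the equilibrium $\alpha G$.
Setting $w = \alpha G+\om$ and $\psi = \Delta^{-1}\om$, we obtain
\begin{equation}\label{eq}
  \partial_t\om + \alpha\Lambda\om + \{\psi,\om\} \,=\, \cL\om\,, \qquad
  \Lambda\om \,=\, \{\bar\psi,\om\} + \{\psi,G\}\,.
\end{equation}
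Arnold's weight $\cA$ is determined by the relation
$\nabla\bar\psi = -\cA\nabla G$. Since
$\nabla\bar\psi = x(1-g)/(2\pi|x|^2)$, it is given by
\begin{equation}\label{Adef}
  \cA \,=\, \frac{e^s-1}{s} \,=\, \int_0^1 e^{\tau s}\dd\tau\,.
\end{equation}
We denote by $X$ and $Z$ the real Hilbert spaces with norms
\[
  \|\om\|_X^2 \,=\, \int\cA\,\om^2\dd x\,, \qquad
  \|\om\|_Z^2 \,=\, \|\om\|_X^2 + \|\nabla\om\|_X^2\,,
\]
where integrals in $x$ are over $\R^2$. The subspace $\cX_1\subset X$ is
defined by the moment conditions
\begin{equation}\label{mom}
  \int\om\dd x \,=\, 0\,, \qquad \int x_1\om\dd x \,=\, \int x_2\om\dd x \,=\, 0\,.
\end{equation}
Arnold's functional $J$ and its dissipation $Q$ are the quadratic forms
\begin{align}\label{Jdef}
  J(\om) \,&=\, \frac12\|\om\|_X^2 - E(\om)\,, &
  E(\om) \,&=\, -\frac12\int\psi\,\om\dd x\,,\\ \label{Qdef}
  Q(\om) \,&=\, \int\bigl(\cA|\nabla\om|^2 - \cB\,\om^2\bigr)\dd x\,, &
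  \cB \,&=\, 1+\cA-\frac{x\cdot\nabla\cA}{|x|^2}\,.
\end{align}

\subsection{Statement of the results}\label{ssec12}

The main result is \cite[Theorem~4.5]{GS}, with explicit values for the
prefactor and the decay rate.\footnote{Statements in \cite{GS} are numbered as
in the arXiv version of October 2021.}

\begin{thm}\label{thm:main}
There exists $\epsilon_0>0$ with the following property. For all $\alpha\in\R$
and all $\om_0\in\cX_1$ with $\|\om_0\|_X\le\epsilon_0$, equation \eqref{eq} has
a unique solution $\om\in C^0([0,\infty),\cX_1)\cap
L^2_{\rm loc}([0,\infty),Z)$ with $\om(0)=\om_0$, and
\begin{equation}\label{decay}
  \|\om(t)\|_X^2 \,\le\, 21\,e^{-t/20}\,\|\om_0\|_X^2\,, \qquad t\ge0\,.
\end{equation}
\end{thm}

The substance of the proof lies in the next statement. Its first part contains
\cite[Theorem~4.2]{GS}, and its second part is what the stability proof in
\cite{GS} takes from Section~2 of that paper.

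\begin{thm}\label{thm:coer}
The forms $Q$ and $J$ satisfy
\begin{align}\label{Qcoer}
  &\|\om\|_X^2 \,\le\, 20\,Q(\om)\,, \quad \|\nabla\om\|_X^2 \,\le\, 31\,Q(\om)\,,
  && \hbox{for all }\om\in Z\cap\cX_1\,,\\ \label{Jcoer}
  &2J(\om) \,\le\, \|\om\|_X^2 \,\le\, 42\,J(\om)\,,
  && \hbox{for all }\om\in\cX_1\,.
\end{align}
\end{thm}

These theorems are proved in Sections~\ref{sec2} and~\ref{sec3}, with the
routine functional analysis placed in the Appendix. Section~\ref{sec4} is
independent of the rest. It gives a short proof of the inviscid result
\cite[Theorem~2.5]{GS}, which concerns nonradial perturbations of a general
decreasing vortex. We do not revisit the results of \cite{GS} on radial
perturbations of other profiles or on global maximizers of the free energy,
which play no role in Theorem~\ref{thm:main}.

\subsection{Earlier work and overview of the proof}\label{ssec13}

The stability of Oseen's vortex for all circulations is due to Gallay and Wayne
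\cite{GW}. Their method gives a short proof, with better constants, in the space
$L^2(e^s\D x)$, where $\cL$ is selfadjoint and $\Lambda$ is skew-symmetric. That
space is strictly smaller than $X$, and the argument does not provide
Theorem~\ref{thm:coer}. Functionals modeled on $J$ have since been used for
vortex rings, pairs, crystals, and collapsing configurations
\cite{GSring,DG,ZZ,DD,Ng}. We are not aware of a proof of the coercivity of $Q$
other than the original one.

In \cite{GS}, the coercivity of $J$ is obtained from a compact integral
operator, a Hardy inequality, and Sturm--Liouville comparison. The form $Q$ is
then split into angular modes, which fall into three cases. In the radial case
the first eigenvalue and its eigenfunction are located by a quasimode, whose
error is computed with the trigamma function, and the second eigenvalue is
bounded using trial functions.

We keep from \cite{GS} the functional $J$ and its evolution law, and we replace
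all of the spectral analysis by two observations. First, if $\om = gf$, then
\begin{equation}\label{key}
  Q(\om) \,=\, \int_1^2\!\!\int\Bigl(|\nabla f|^2 - \frac{\tau}{2}\,f^2\Bigr)
  e^{-\tau s}\dd x\dd\tau\,,
\end{equation}
and $\tau/2$ is exactly the spectral gap of the Gaussian measure with density
proportional to $e^{-\tau s}$. Second, $J(\om) = \int_0^\infty
Q(e^{t\cL}\om)\dd t$ on $\cX_1$, so that $J$ inherits its coercivity from $Q$.

The tools that we apply to these formulas are known. Proving Gaussian Poincar\'e
inequalities by Hermite expansion is classical \cite{Ch}, and the gain of a
factor two beyond affine functions is used in \cite{CFM}. For mixtures of
measures, it is standard to treat each component separately and then compare the
means, see \cite{CM,Sch}; for Gaussian mixtures see also \cite{ENT,BK}. The
nonnegativity of $Q$ on odd functions has the form of the weighted Poincar\'e
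inequality of Cordero-Erausquin and Rotem \cite{CR}. Recovering an energy as the
time integral of its dissipation is Lyapunov's classical construction.

\section{The quadratic forms at the Gaussian vortex}\label{sec2}

We regard radial functions as functions of $s$, so that
\begin{equation}\label{radial}
  \nabla F \,=\, \tfrac12\,x\,\partial_sF\,, \qquad
  \div(xF) \,=\, 2\,\partial_s(sF)\,, \qquad
  \int F\dd x \,=\, 4\pi\int_0^\infty F\dd s\,.
\end{equation}
By \eqref{Adef} we have $\cA\ge1$ and $0\le\partial_s\cA\le\cA$. Hence
$\cB = 1+\cA-\frac12\partial_s\cA$ lies between $0$ and $2\cA$.

The energy $E$ is continuous on $X$. The expressions in the lemmas below, read
as duality pairings where necessary, are continuous on $Z$; see
Section~\ref{ssecA1}. Moreover $C_c^\infty(\R^2)$ is dense in $Z$ by truncation
and mollification. Correcting the moments with three fixed test functions, we
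see that $C_c^\infty\cap\cX_1$ is dense in $Z\cap\cX_1$. It therefore suffices
to carry out all calculations for $\om\in C_c^\infty$.

\subsection{The dissipation as an average over Gaussians}\label{ssec21}

Given $\om\in C_c^\infty$, we set $f=\om/g$ and
\begin{equation}\label{rho}
  \rho \,=\, \cA g^2 \,=\, \int_1^2e^{-\tau s}\dd\tau\,, \qquad
  D \,=\, \int\rho\,|\nabla f|^2\dd x\,, \qquad
  P \,=\, -\frac12\int(\partial_s\rho)f^2\dd x\,.
\end{equation}
Since $-\partial_s\rho = \int_1^2\tau e^{-\tau s}\dd\tau\ge\rho$, we have
$P\ge\frac12\|\om\|_X^2$, and the right-hand side of \eqref{key} is $D-P$.

\begin{lem}\label{lem:rep}
We have $\|\nabla\om\|_X^2 = D+\|\om\|_{L^2}^2$ and $Q(\om)=D-P$.
\end{lem}

\begin{proof}
As $s\cA g = 1-g$, it follows from \eqref{radial} that
$\div(\cA\nabla g) = -\partial_s(s\cA g) = -g$. Thus
\[
  \|\nabla\om\|_X^2 \,=\, D+\int\cA\nabla g\cdot\nabla(gf^2)\dd x
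  \,=\, D+\int g^2f^2\dd x\,.
\]
On the other hand $-\frac12\partial_s\rho = (\cA-\frac12\partial_s\cA)g^2 =
(\cB-1)g^2$, so that $\int\cB\om^2\dd x = P+\|\om\|_{L^2}^2$. Subtracting the two
relations gives $Q(\om)=D-P$.
\end{proof}

The next identities, which also appear in \cite{GS}, show that $Q$ is the rate
at which diffusion dissipates $J$ on functions with zero mean.

\begin{lem}\label{lem:diss}
For all $\om\in Z$,
\[
  \int\cA\om\,\cL\om\dd x \,=\, -Q(\om)-\|\om\|_{L^2}^2\,, \qquad
  \int\psi\,\cL\om\dd x \,=\, \|\om\|_{L^2}^2-\frac1{8\pi}\Bigl(\int\om\dd x\Bigr)^2.
\]
\end{lem}

\begin{proof}
We have $\cL\om = \div(\nabla\om+\frac12x\om) = \div(g\nabla f)$, hence
\[
  \int\cA\om\,\cL\om\dd x \,=\, -D+\frac12\int\div\bigl(g\nabla(\cA g)\bigr)f^2\dd x\,.
\]
Differentiating $s\cA g=1-g$ gives $sg\,\partial_s(\cA g) = g^2-\rho$. By
\eqref{radial}, the divergence above is therefore $-2g^2-\partial_s\rho$, which
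proves the first identity. Next, $\int\psi\,\cL\om\dd x =
\|\om\|_{L^2}^2-\frac12\int\om\,x\cdot\nabla\psi\dd x$, and symmetrizing in
$(x,y)$ we find
\[
  \int\om\,x\cdot\nabla\psi\dd x \,=\, \frac1{2\pi}\iint
  \frac{x\cdot(x-y)}{|x-y|^2}\,\om(x)\om(y)\dd x\dd y
  \,=\, \frac1{4\pi}\Bigl(\int\om\dd x\Bigr)^2. \qedhere
\]
\end{proof}

\subsection{Coercivity of $Q$}\label{ssec22}

\begin{proof}[Proof of \eqref{Qcoer}]
Let $\om = gf\in C_c^\infty\cap\cX_1$. For $1\le\tau\le2$ we introduce the
Gaussian probability measure $\gamma_\tau$ and two averages:
\[
  \D\gamma_\tau \,=\, \frac{\tau}{4\pi}\,e^{-\tau s}\dd x\,, \qquad
  a_\tau \,=\, \int f\dd\gamma_\tau\,, \qquad
  b_\tau \,=\, \int\nabla f\dd\gamma_\tau\,.
\]
Since $a_1 = \frac1{4\pi}\int\om\dd x$ and $b_1 = \frac1{8\pi}\int x\om\dd x$,
conditions \eqref{mom} say that $a_1=0$ and $b_1=0$.

\medskip\noindent{\bf Step 1: a single Gaussian.} Let $f=\sum_{n\ge0}f_n$ be the
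Hermite expansion of $f$ in $L^2(\gamma_\tau)$, where $f_n$ is the component of
degree $n$. With norms taken in $L^2(\gamma_\tau)$, we have
\[
  \|\nabla f\|^2 \,=\, \frac\tau2\sum_{n\ge0}n\|f_n\|^2\,, \qquad
  f_0 \,=\, a_\tau\,, \qquad f_1 \,=\, b_\tau\cdot x\,, \qquad
  \frac\tau2\|f_1\|^2 \,=\, |b_\tau|^2\,.
\]
As $n-1\ge n/2$ for $n\ge2$, this implies
\[
  \|\nabla f\|^2-\frac\tau2\|f\|^2 \,\ge\, \frac12\|\nabla f\|^2
  -\frac\tau2\,a_\tau^2-\frac12|b_\tau|^2\,.
\]
We multiply by $4\pi/\tau$ and integrate over $\tau$. In view of \eqref{key}, the
result is
\begin{equation}\label{step1}
  Q(\om) \,\ge\, \frac D2-\frac12\int_1^24\pi\Bigl(a_\tau^2+
  \frac{|b_\tau|^2}{\tau}\Bigr)\dd\tau\,.
\end{equation}

\noindent{\bf Step 2: the averages.} Fix $\tau\in(1,2]$ and let
$\rho_\tau = (e^{-s}-e^{-\tau s})/s$, so that $0<\rho_\tau\le\rho$. By
\eqref{radial} we have $\div(x\rho_\tau) = 2(\tau e^{-\tau s}-e^{-s})$. Using
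$a_1=0$ and $b_1=0$, we obtain
\[
  \int\rho_\tau\,x\cdot\nabla f\dd x \,=\, -8\pi a_\tau\,, \qquad
  \int\rho_\tau\,s\,\nabla f\dd x \,=\, -\frac{4\pi}{\tau}\,b_\tau\,.
\]
These are the scalar products of $\nabla f$ with the vector fields $x$, $se_1$,
$se_2$ in $L^2(\rho_\tau\D x;\R^2)$, where $(e_1,e_2)$ is the canonical basis.
The three fields are mutually orthogonal, and their squared norms are
\[
  \int\rho_\tau|x|^2\dd x \,=\, 16\pi\Bigl(1-\frac1\tau\Bigr)\,, \qquad
  \int\rho_\tau s^2\dd x \,=\, 4\pi\Bigl(1-\frac1{\tau^2}\Bigr)\,.
\]
Bessel's inequality thus gives
\[
  \frac{4\pi a_\tau^2}{1-1/\tau}+\frac{4\pi|b_\tau|^2/\tau}{\tau-1/\tau}
  \,\le\, \int\rho_\tau|\nabla f|^2\dd x \,\le\, D\,,
\]
so the integrand in \eqref{step1} is at most $(\tau-1/\tau)D$. Since
$\int_1^2(\tau-1/\tau)\dd\tau = \frac32-\log2$, we conclude that
\[
  Q(\om) \,\ge\, \frac12\Bigl(\log2-\frac12\Bigr)D \,\ge\, \frac{D}{11}\,.
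\]
By Lemma~\ref{lem:rep}, it follows that $\|\om\|_X^2\le2P = 2(D-Q(\om))\le
20\,Q(\om)$, and that $\|\nabla\om\|_X^2\le D+\|\om\|_X^2\le31\,Q(\om)$.
\end{proof}

\subsection{Coercivity of $J$}\label{ssec23}

We need the following standard facts on the Cauchy problem, whose proof is given
in Section~\ref{ssecA2}.

\begin{lem}\label{lem:cauchy}
For any $\om_0\in\cX_1$, equation \eqref{eq} has a unique solution in
$C^0([0,T],\cX_1)\cap L^2(0,T;Z)$, where $T>0$ depends only on $\alpha$ and on an
upper bound for $\|\om_0\|_X$. The same holds for the equation
$\partial_t\om=\cL\om$, with $T$ arbitrary. In both cases $\|\om\|_X^2$ and
$E(\om)$ are absolutely continuous in time, and for almost all $t$
\[
  \frac12\frac{\D}{\D t}\|\om\|_X^2 \,=\, \int\cA\om\,\partial_t\om\dd x\,, \qquad
  \frac{\D}{\D t}E(\om) \,=\, -\int\psi\,\partial_t\om\dd x\,.
\]
\end{lem}

\begin{proof}[Proof of \eqref{Jcoer}]
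Given $\om\in\cX_1$, let $\eta$ solve $\partial_t\eta=\cL\eta$ with
$\eta(0)=\om$. By Lemma~\ref{lem:diss},
\[
  \frac12\frac{\D}{\D t}\|\eta\|_X^2 \,=\, -Q(\eta)-\|\eta\|_{L^2}^2\,, \qquad
  \frac{\D}{\D t}E(\eta) \,=\, -\|\eta\|_{L^2}^2\,.
\]
The first relation and \eqref{Qcoer} show that $\eta(t)\to0$ in $X$ as
$t\to\infty$. Integrating in time, we obtain
\[
  E(\om) \,=\, \int_0^\infty\|\eta(t)\|_{L^2}^2\dd t\,, \qquad
  J(\om) \,=\, \int_0^\infty Q(\eta(t))\dd t\,.
\]
As $\|\eta\|_{L^2}^2\le\|\eta\|_X^2\le20\,Q(\eta)$, we have
$0\le E(\om)\le20\,J(\om)$. This is \eqref{Jcoer}, because
$\|\om\|_X^2 = 2J(\om)+2E(\om)$.
\end{proof}

\section{Nonlinear stability of the vortex}\label{sec3}

We now follow the Lyapunov argument of \cite{GS}. The circulation drops out of
the estimates because of Arnold's cancellation, which is the first identity
below.

\begin{lem}\label{lem:transport}
For all $\om\in Z$ we have $\int(\cA\om+\psi)\Lambda\om\dd x=0$ and
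$\int\psi\{\psi,\om\}\dd x=0$.
\end{lem}

\begin{proof}
Let $h=\cA\om+\psi$. Since $\nabla\bar\psi=-\cA\nabla G$ and $\{G,\cA\}=0$, we
have $\Lambda\om = -\{G,h\} = \frac12G\,\partial_\theta h$, where $\theta$ is the
polar angle. So $h\Lambda\om = \frac14\partial_\theta(Gh^2)$ has zero integral.
Similarly $\int\psi\{\psi,\om\}\dd x = -\int\om\{\psi,\psi\}\dd x=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\om$ be the maximal solution of \eqref{eq} given by Lemma~\ref{lem:cauchy}.
By Lemmas~\ref{lem:diss} and~\ref{lem:transport},
\[
  \frac{\D}{\D t}J(\om) \,=\, \int(\cA\om+\psi)\,\partial_t\om\dd x
  \,=\, -Q(\om)-\int\cA\om\,\{\psi,\om\}\dd x\,.
\]
The bound $\|\nabla\psi\|_{L^\infty}\le C\|\om\|_Z$, see \eqref{est2}, and
estimate \eqref{Qcoer} give
\[
  \Bigl|\int\cA\om\,\{\psi,\om\}\dd x\Bigr| \,\le\,
  \|\nabla\psi\|_{L^\infty}\|\om\|_X\|\nabla\om\|_X \,\le\, C_0\|\om\|_X\,Q(\om)\,,
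\]
where $C_0>0$ is a universal constant. On any interval $[0,T]$ where
$\|\om\|_X\le1/(2C_0)$, Theorem~\ref{thm:coer} yields
\[
  \frac{\D}{\D t}J(\om) \,\le\, -\frac12\,Q(\om) \,\le\, -\frac1{40}\|\om\|_X^2
  \,\le\, -\frac1{20}\,J(\om)\,,
\]
and \eqref{decay} follows on that interval from \eqref{Jcoer}. We choose
$\epsilon_0=1/(10C_0)$. As $\sqrt{21}<5$, the norm $\|\om(t)\|_X$ can never reach
the value $1/(2C_0)$. The solution is therefore global, and \eqref{decay} holds
for all $t\ge0$.
\end{proof}

\section{Nonradial perturbations of a general vortex}\label{sec4}

In this last section we consider a vorticity profile
$\om_*\in C^2([0,\infty))$, viewed as a function of $r=|x|$. We assume that
$\om_*'(0)=0$, that $\om_*(r)\to0$ as $r\to\infty$, and that
\[
  0 \,<\, p(r) \,:=\, -\om_*'(r) \,\le\, C(1+r)^{-\beta-1}\,, \qquad r>0\,,
\]
for some $\beta>2$. This covers \cite[Hypotheses~2.1]{GS}. The velocity profile
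and Arnold's weight are
\[
  \phi(r) \,=\, \frac1r\int_0^r\om_*(\sigma)\,\sigma\dd\sigma\,, \qquad
  A(r) \,=\, \frac{\phi(r)}{p(r)}\,.
\]
The function $\phi$ is bounded above and below by positive multiples of
$\min(r,1/r)$, and $p(r)\le Cr$, so that $A(r)\ge c(1+r)^\beta$. We now define
$X$ and $J$ as in Section~\ref{ssec11}, with the weight $\cA(x)=A(|x|)$. The
energy $E$ is still continuous on $X$, because $\log|x-y|$ is square integrable
with respect to $\cA(x)^{-1}\cA(y)^{-1}\D x\dd y$.

\begin{thm}\label{thm:general}
If $\om\in X$ is orthogonal to all radial functions, then $J(\om)\ge0$. There
exists $\gamma>0$, depending only on $\om_*$, such that
$J(\om)\ge\frac\gamma2\|\om\|_X^2$ if in addition
$\int\frac{x_j}{|x|}\,\om\dd x=0$ for $j=1,2$.
\end{thm}

The proof starts from the same Fourier reduction as in \cite{GS}. We then use the
identity behind Schur's test, together with a rank-one lower bound on the kernel
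as in Doeblin's condition for Markov chains.

\begin{proof}
Let $\D\nu=r\dd r$, and denote by $(\cdot,\cdot)$ and $\|\cdot\|$ the scalar
product and the norm in $H=L^2(A\dd\nu)$. Both $p$ and $q:=1/A$ belong to $H$. We
write $\om=\sum_{k\ne0}\om_k(r)e^{ik\theta}$, so that
$\|\om\|_X^2=2\pi\sum_k\|\om_k\|^2$. For $k\neq0$, the $k$-th Fourier coefficient
of $\theta\mapsto-\log|re^{i\theta}-\sigma|$ is
$K_k(r,\sigma)=\frac1{2|k|}\min(r/\sigma,\sigma/r)^{|k|}$. Hence
$J(\om)=\pi\sum_kJ_k(\om_k)$, where
\[
  J_k(h) \,=\, \|h\|^2-\iint K_k(r,\sigma)\,h(r)\overline{h(\sigma)}
  \dd\nu(r)\dd\nu(\sigma)\,.
\]
An integration by parts shows that
\[
  \int K_1(r,\sigma)p(\sigma)\dd\nu(\sigma) \,=\,
  \frac1{2r}\int_0^rp(\sigma)\sigma^2\dd\sigma+\frac r2\,\om_*(r)
  \,=\, \phi(r) \,=\, A(r)p(r)\,.
\]
Writing $h=p\xi$ and expanding the square, we deduce
\begin{equation}\label{schur}
  J_1(h) \,=\, \frac12\iint K_1(r,\sigma)\,p(r)p(\sigma)\,
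  |\xi(r)-\xi(\sigma)|^2\dd\nu(r)\dd\nu(\sigma) \,\ge\, 0\,.
\end{equation}
For $|k|\ge2$ we have $0\le K_k\le\frac12K_1$, so \eqref{schur} applied to $|h|$
gives $J_k(h)\ge\frac12\|h\|^2$. Since $J_{-1}=J_1$, this proves that
$J(\om)\ge0$.

Next, for some $c>0$ we have
\[
  K_1(r,\sigma) \,\ge\, \tfrac12\min(r,1/r)\min(\sigma,1/\sigma)
  \,\ge\, c\,\phi(r)\phi(\sigma)\,.
\]
Inserting this bound in \eqref{schur} and using $\phi=Ap$, we find
$J_1(h)\ge c\bigl(\|p\|^2\|h\|^2-|(h,p)|^2\bigr)$. The additional conditions on
$\om$ mean that $h=\om_{\pm1}$ is orthogonal to $q$. Bessel's inequality for $p$
and the orthogonal pair $h,q$ then gives
\[
  J_1(h) \,\ge\, \gamma_*\|h\|^2\,, \qquad
  \gamma_* \,=\, c\,\frac{(p,q)^2}{\|q\|^2}\,.
\]
As $(p,q)=\int p\dd\nu>0$, the theorem holds with
$\gamma=\min(\gamma_*,\frac12)$.
\end{proof}

\appendix

\section{Appendix}\label{app}

Here $\cA$ is again the weight \eqref{Adef}.

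\subsection{Weighted estimates}\label{ssecA1}

For $\om\in X$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{est1}
  \|(1+|x|)\om\|_{L^1} \,\le\, C\|\om\|_X\,, \qquad
  |\psi(x)| \,\le\, C\log(2+|x|)\,\|\om\|_X\,.
\end{equation}
For $\om\in Z$ we also have
\begin{equation}\label{est2}
  \||x|\om\|_X \,\le\, 4\|\nabla\om\|_X\,, \qquad
  \|\nabla\psi\|_{L^\infty} \,\le\, C\|\om\|_X^{1/2}\|\om\|_Z^{1/2}\,.
\end{equation}
To prove the first bound, multiply the inequality
$\frac12|x|^2\cA\le2e^s=\div(x\cA)$ by $\om^2$ and integrate by parts. This gives
$\frac12\||x|\om\|_X^2\le2\||x|\om\|_X\|\nabla\om\|_X$. For the second one, note
that $|x|^{-1}\in L^{4/3}+L^\infty$, so that $\|\nabla\psi\|_{L^\infty}\le
C(\|\om\|_{L^4}+\|\om\|_{L^1})$, and apply Ladyzhenskaya's inequality
$\|\om\|_{L^4}^2\le C\|\om\|_{L^2}\|\nabla\om\|_{L^2}$.

We identify $X$ with its dual, so that $Z\subset X\subset Z'$ and the pairing
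$\langle\om,\eta\rangle$ extends $\int\cA\om\eta\dd x$. For a vector field $F$
with components in $X$ we set
$\langle\div F,\eta\rangle=-\int F\cdot\nabla(\cA\eta)\dd x$. Since
$|\nabla\cA|\le\frac12|x|\cA$, estimate \eqref{est2} gives
$\|\div F\|_{Z'}\le3\|F\|_X$. All terms in \eqref{eq} are in divergence form, and
$G\in Z$. It follows that $\cL:Z\to Z'$ is bounded and that
\begin{equation}\label{est3}
  \|\Lambda\om\|_{Z'} \,\le\, C\|\om\|_X^{1/2}\|\om\|_Z^{1/2}\,, \qquad
  \|\{\psi,\eta\}\|_{Z'} \,\le\, C\|\om\|_X^{1/2}\|\om\|_Z^{1/2}\|\eta\|_X\,.
\end{equation}
Finally, by \eqref{est1} and \eqref{est2}, the map $S\om=\psi/\cA$ is bounded on
$X$ and on $Z$. It is symmetric on $X$, and
$E(\om)=-\frac12\langle\om,S\om\rangle$. For $v\in Z'$, the integrals
$\int\cA\om\,v\dd x$ and $\int\psi\,v\dd x$ in the text stand for
$\langle v,\om\rangle$ and $\langle v,S\om\rangle$. This justifies the continuity
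statements at the beginning of Section~\ref{sec2}.

\subsection{The Cauchy problem}\label{ssecA2}

We use the theorem of J.-L.~Lions on linear parabolic equations
\cite[Chapter~3]{LM}. Let $M:Z\to Z'$ be a bounded linear map with
$\langle M\om,\om\rangle\le-c\|\om\|_Z^2+C\|\om\|_X^2$ for some $c>0$. Then, for
$\om_0\in X$ and $v\in L^2(0,T;Z')$, the problem $\partial_t\om=M\om+v$,
$\om(0)=\om_0$ has a unique solution in
\[
  W_T \,=\, L^2(0,T;Z)\cap H^1(0,T;Z') \,\hookrightarrow\, C^0([0,T],X)\,.
\]
It satisfies, with a constant that is uniform for $T\le1$,
\[
  [\om]_T \,:=\, \sup_{0\le t\le T}\|\om(t)\|_X+\|\om\|_{L^2(0,T;Z)}
  \,\le\, C\bigl(\|\om_0\|_X+\|v\|_{L^2(0,T;Z')}\bigr)\,.
\]

\begin{proof}[Proof of Lemma~\ref{lem:cauchy}]
By Lemma~\ref{lem:diss} and the bound $\cB\le2\cA$, we have
$\langle\cL\om,\om\rangle\le-\|\om\|_Z^2+3\|\om\|_X^2$. In view of \eqref{est3}
and Young's inequality, Lions' theorem applies to $M=\cL-\alpha\Lambda$ for every
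$\alpha\in\R$. The case $\alpha=0$ settles the linear equation. For \eqref{eq} we
use \eqref{est3} again, in the form
\[
  \|\{\psi,\eta\}\|_{L^2(0,T;Z')} \,\le\, C\,T^{1/4}\,[\om]_T\,[\eta]_T\,.
\]
The contraction principle then gives local existence and uniqueness, with $T$ as
stated.

To see that \eqref{mom} is preserved, we test the equation against $1/\cA$ and
$x_j/\cA$, which belong to $Z$. The transport terms in \eqref{eq} add up to
$\div(w\nabla^\perp\Delta^{-1}w)$ with $w=\alpha G+\om$, and
$\int w\nabla^\perp\Delta^{-1}w\dd x=0$ because the Biot--Savart kernel is odd.
Thus, for both equations,
\[
  \frac{\D}{\D t}\int\om\dd x \,=\, 0\,, \qquad
  \frac{\D}{\D t}\int x_j\om\dd x \,=\, -\frac12\int x_j\om\dd x\,.
\]
The formulas for the derivatives of $\langle\om,\om\rangle$ and
$\langle\om,S\om\rangle$ are clear when $\om\in C^1([0,T],Z)$. In integrated
form they extend to $W_T$, where such functions are dense.
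\end{proof}

\end{document}
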